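\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Scan}{\textsc{Scan}}

\title{Stochastic Matching with Commitment: A Factor of 0.78 for Small Probabilities and an Upper Bound of 0.8372}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In stochastic matching with commitment, the edges of a graph appear independently with known probabilities, and an edge that is scanned and found must be added to the matching. Measured against the maximum matching of the realized graph, Costello, Tetali and Tripathi obtained a factor of $0.573$ on general graphs and proved that no factor above $0.898$ is possible. We give a polynomial time algorithm with factor $0.78$ on general graphs whose edge probabilities are below an absolute constant. We also lower the upper bound to $0.8372$. The upper bound holds both with and without the restriction to small probabilities.
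\end{abstract}

\section{Introduction}
Let $G$ be a random graph on a known set of $n$ vertices, in which each pair $e$ is an edge independently with a known probability $p_e$. An algorithm learns about $G$ by \emph{scanning} pairs of unmatched vertices, one pair at a time. If the pair is an edge, its endpoints are matched for good. The aim is to build a large matching. This is the Stochastic Matching with Commitment Problem (SMCP), also called query-commit matching. It goes back to Chen et al.~\cite{CIKMR}, and models markets such as kidney exchange, where a successful compatibility test must be acted on.

As in Costello, Tetali and Tripathi~\cite{CTT}, our benchmark is the expected size of a maximum matching of $G$. They placed the best competitive ratio on general graphs between $0.573$ and $0.898$. We know of no published improvement of either number.

\subsection{Our Results}
Our algorithmic result concerns instances in which no single edge is likely.

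\begin{theorem}\label{thm:alg}
There are an absolute constant $\delta>0$ and a randomized polynomial time algorithm for the SMCP whose competitive ratio is at least $0.78$ on every instance with $\max_e p_e\le\delta$.
\end{theorem}

The graph need not be bipartite, and the expected degrees may be arbitrarily large and unequal. The restriction on the probabilities is used in our proof, and the $\delta$ we obtain is very small. We do not improve the factor $0.573$ for unrestricted probabilities. The upper bound, on the other hand, is improved without any restriction.

\begin{theorem}\label{thm:hard}
No algorithm for the SMCP has competitive ratio above $0.8372$, whatever its running time. For every $\delta>0$, this remains true on instances with $\max_e p_e\le\delta$.
\end{theorem}

For small probabilities the best ratio therefore lies in $[0.78,\,0.8372]$. Its exact value remains open.

\subsection{Previous Work}
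\textbf{Matching with Commitment:} The closest work is~\cite{CTT}. From it we take the use of sampled maximum matchings and the plan of two stages, in which the first makes scans that do little harm to the optimum and the second exploits the absence of such scans. Molinaro and Ravi~\cite{MR} also studied this model. On bipartite graphs, Chen, Huang and Sun~\cite{CHS} obtain $0.705$. With edge weights, the bipartite ratio was raised from $1-1/e$~\cite{GKS} to $0.698$~\cite{PT}, and Fu et al.~\cite{FTWWZ} obtained $8/15$ on general graphs. Ranking, which does not use the probabilities, achieves $0.560$ on unweighted general graphs~\cite{DY}.

\textbf{Small Probabilities:} This regime has been studied in its own right for online matching with stochastic rewards~\cite{MP} and for contention resolution in matchings~\cite{NV}. Two devices in our second stage are standard. One is to control the probability that a vertex is still available, as in contention resolution. The other is to explore backwards in time to show that a random greedy process is local~\cite{NO}.

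\textbf{Greedy Matching in Random Graphs:} Karp and Sipser~\cite{KS} found the matching number of the Erd\H{o}s--R\'enyi graph $G(n,c/n)$. Dyer, Frieze and Pittel~\cite{DFP} analyzed the vertex-by-vertex greedy algorithm on it. The constant $0.837$ appears in the work of Mastin and Jaillet~\cite{MJ} as the ratio of greedy on random bipartite graphs. What Theorem~\ref{thm:hard} adds is that no adaptive order of scanning does asymptotically better than greedy on $G(n,c/n)$.

\subsection{Informal Description of the Proof Technique}
Committing to an edge lowers the matching number by one if the edge lies in a maximum matching, and by two otherwise. The first stage of~\cite{CTT} looks for a single edge for which the second outcome is unlikely. We look for a \emph{set} of edges at one vertex, to be scanned in random order. Such a scan is safe whenever the optimum concentrates on a set containing few edges in expectation. When no safe scan remains, the optimum is spread out at every vertex.

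In the second stage, vertices wake up at random times, scan a list of neighbors, and leave. A linear program chooses the rates and the lists so that all vertices disappear at the same speed. Small probabilities make the vertices almost independent, so the process follows the program. To bound the value of the program we square its dual variables. This splits the dual objective into one term per vertex, and each term is controlled by the spread of the optimum there.

For the upper bound we find a function of the unscanned graph that is a submartingale under every algorithm. It bounds an exponential moment of the number of unmatched vertices from below.

\section{Preliminaries}
\subsection{The Model}
A \emph{candidate edge} is an unscanned pair $e$ of unmatched vertices with $p_e>0$. Given the outcomes of all scans so far, the candidate edges are still independent, with their original probabilities. They form the \emph{residual instance}. We write $\mu(G)$ for the size of a maximum matching, and $\OPT(I)=\E[\mu(G)]$ when $G$ is drawn from an instance $I$. An algorithm has competitive ratio $\gamma$ on a class of instances if it matches at least $\gamma\OPT(I)$ edges in expectation on each $I$ in the class.

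\subsection{Definitions}
Let $E_u$ be the set of candidate edges at $u$, and let $\lambda_e=-\ln(1-p_e)$. Fix a polynomial time rule for choosing a maximum matching. Let $x_e$ be the probability that it uses $e$ on a graph drawn from the residual instance $I$. For a vector $w$ we write $w(T)=\sum_{e\in T}w_e$. Put $m_u=x(E_u)\le1$, so that
\[
\OPT(I)=\tfrac12\sum_u m_u .
\]

Let $X$ be the function that is affine between consecutive points of the following table and equals $1$ beyond the last one.
\[
\begin{array}{c|ccccccc}
i&0&1&2&3&4&5&6\\ \hline
\sigma_i&\ 0\ &\ 0.34\ &\ 1.09\ &\ 1.91\ &\ 2.42\ &3&\ 5\ \\
X(\sigma_i)&0&0.245&0.581&0.819&0.912&\ 0.964\ &1
\end{array}
\]
It is increasing and concave. For $m\in[0,1]$ and $\sigma\ge0$ define
\[
\tau_m(\sigma)=\max\Bigl\{0,\ m-X(\sigma),\ \frac{2.42-\sigma}{10}\Bigr\}.
\]
When $E_u\ne\emptyset$, we call a set $T\subseteq E_u$ \emph{crowded} if
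\[
x(E_u\setminus T)<\tau_{m_u}(\lambda(T)).
\]
In particular, the empty set is crowded exactly when $m_u<0.242$.

\subsection{Scanning Technique}
For a nonempty $T\subseteq E_u$, the procedure $\Scan(u,T)$ gives each $e\in T$ an independent exponential time of rate $\lambda_e$, conditioned to be at most $1$. It scans $T$ in order of these times until an edge is found. Put $\sigma=\lambda(T)$ and $P=1-e^{-\sigma}$. If absent edges are given time $\infty$, the times become independent exponentials cut off at $1$. Hence the procedure succeeds with probability $P$, and picks $e$ with probability $P\lambda_e/\sigma$.

Let $R$ be the probability that it picks an edge lying in no maximum matching of $G$. A failed scan leaves the realized graph unchanged. So the expected decrease in $\OPT$ is exactly $P+R$.

\begin{lemma}\label{lem:scan}
We have
\[
R\le P\Bigl(\frac{\sigma}{8}-\frac{\sigma^3}{576}+\frac{\sigma^5}{25920}\Bigr)
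+\min\bigl\{P-x(T),\ P\,x(E_u\setminus T)\bigr\}.
\]
If $|T|=1$, the first term may be omitted.
\end{lemma}

\begin{proof}
Condition on $G-u$. Let $D$ be the set of $uv\in E_u$ such that some maximum matching of $G-u$ misses $v$. If no edge of $D$ is present, then $\mu(G)=\mu(G-u)$. In that case any present edge at $u$ can be swapped into a maximum matching of $G-u$. If some edge of $D$ is present, then $\mu(G)=\mu(G-u)+1$. In that case every maximum matching uses an edge of $D$, and every present edge of $D$ lies in a maximum matching.

So an error occurs exactly when the chosen edge is outside $D$ and some edge of $D$ is present. Put $s=\lambda(T\cap D)$ and $s'=\lambda(D\setminus T)$. There are two cases.

\emph{Case 1: an edge of $T\cap D$ is present, but the chosen edge is outside $D$.} This has conditional probability $1-e^{-s}-Ps/\sigma$, which is zero if $|T|=1$. In general it is largest when $e^{-s}=P/\sigma$. Put $y_j=\sigma^2/(2\pi j)^2$. By the partial fraction expansion of $\coth$ and the product formula for $\sinh$, the maximum divided by $P$ is
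\[
\frac1P-\frac1\sigma+\frac1\sigma\ln\frac P\sigma
=\frac1\sigma\sum_{j\ge1}\Bigl(\frac{2y_j}{1+y_j}+\ln(1+y_j)\Bigr)
\le\frac1\sigma\sum_{j\ge1}\Bigl(3y_j-\frac52y_j^2+\frac73y_j^3\Bigr).
\]
The sums of $y_j$, $y_j^2$ and $y_j^3$ are $\sigma^2/24$, $\sigma^4/1440$ and $\sigma^6/60480$. This gives the first term.

\emph{Case 2: an edge of $T$ is present, none of $T\cap D$ is, and one of $D\setminus T$ is.} Here $T$ contains a present edge, yet no maximum matching uses $T$. So this case has overall probability at most $P-x(T)$. Also, its conditional probability is
\[
(1-e^{-(\sigma-s)})\,e^{-s}(1-e^{-s'})\le P\,e^{-s}(1-e^{-s'}).
\]
The factor $e^{-s}(1-e^{-s'})$ is the conditional probability of an event on which every maximum matching uses $E_u\setminus T$. Its expectation is thus at most $x(E_u\setminus T)$.\qed
\end{proof}

\begin{corollary}\label{cor:safe}
If $T\subseteq E_u$ is nonempty and crowded, then $\Scan(u,T)$ has $R\le0.282P$. If the empty set is crowded at $u$, the same holds for $\Scan(u,\{e\})$ with any $e\in E_u$.
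\end{corollary}

\begin{proof}
In the second case Lemma~\ref{lem:scan} gives $R\le Pm_u$. Now let $T$ be nonempty and crowded.

The tangents to $1-e^{-\sigma}$ at $2.42$ and at $4$ show that $X(\sigma)\ge1-e^{-\sigma}$ for $\sigma\ge2.42$. Since $x(T)\le P$, a crowded set has $\sigma<2.42$. In this range the first term in Lemma~\ref{lem:scan} is at most $Pb(\sigma)$, where $b(\sigma)=\sigma/8-\sigma^3/670$.

Suppose first that $x(E_u\setminus T)<(2.42-\sigma)/10$. The maximum of $b(\sigma)-\sigma/10$ over $\sigma\ge0$ is below $0.04$. Hence $R\le(0.04+0.242)P$.

Otherwise $x(T)>X(\sigma)$. The function $\chi(\sigma)=(0.718+b(\sigma))(1-e^{-\sigma})$ is concave on $[0,2.42]$, since there
\[
\chi''=b''\cdot(1-e^{-\sigma})+e^{-\sigma}(2b'-0.718-b)<0 .
\]
Its tangents at $0$, $0.75$, $1.5$ and $2.4$ are at most
\[
0.718\sigma,\quad 0.0922+0.4478\sigma,\quad 0.2643+0.2903\sigma,\quad 0.4733+0.1807\sigma .
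\]
The $i$th of these lines is at most $X$ at $\sigma_{i-1}$ and at $\sigma_i$, so $\chi\le X$ on $[0,2.42]$. Thus $x(T)>(0.718+b(\sigma))P$, and $R\le Pb(\sigma)+P-x(T)\le0.282P$.\qed
\end{proof}

\section{Matching Algorithm on General Graphs}\label{sec:algo}
The algorithm uses two small constants $\eta$ and $h$, which are fixed in Section~\ref{sec:analysis}. Stage 1 repeats the following steps.
\begin{itemize}
\item \textbf{Step 1 (Estimation):} Average the chosen maximum matchings of independent samples from the residual instance. Use enough samples that, with high probability, the average $\hat x$ satisfies $\sum_{e\in E_u}|\hat x_e-x_e|\le\eta$ at every $u$.
\item \textbf{Step 2 (Safe Scan):} Look for $u$ with $E_u\ne\emptyset$ and $T\subseteq E_u$ such that
\[
\tau_{\hat x(E_u)}(\lambda(T))-\hat x(E_u\setminus T)>2\eta .
\]
If there are none, go to Stage 2. Otherwise run $\Scan(u,T)$, replacing an empty $T$ by a single edge of $E_u$.
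\end{itemize}

Let $I'$ be the instance left by Stage 1. From now on we keep only the $n'$ vertices that have candidate edges in $I'$. A \emph{list} at $u$ is a sequence $L$, possibly empty, of distinct vertices $v$ with $uv\in E_u$. For $z\in(0,1]$ and $v\in L$ put
\[
\pi_{u,L,v}(z)=zp_{uv}\prod_{w\text{ before }v\text{ in }L}(1-zp_{uw}).
\]
This is the probability that scanning $L$ matches $u$ to $v$ if each neighbor is available independently with probability $z$. Let $W(z)$ be the value of the following linear program in variables $a_{u,L}\ge0$.
\begin{align}
\text{maximize}\quad&\sum_{u,L}a_{u,L}\sum_{v\in L}\pi_{u,L,v}(z)\notag\\
\text{subject to}\quad&\sum_La_{v,L}+\sum_{u,\,L\ni v}a_{u,L}\,\pi_{u,L,v}(z)\le1\qquad\text{for all }v.\label{eq:load}
\end{align}
Put $\Lambda=1+\eta^{-1}\ln(1/\eta)$ and $t_*=\ln(1/\eta)$. Stage 2 consists of two steps.
\begin{itemize}
\item \textbf{Step 1 (Planning):} Solve the program for each $z\ge\eta$ in the grid $1,1-h,1-2h,\dots$. Cut every list down to its longest prefix with $\sum_v p_{uv}\le\Lambda$. Then add weight to empty lists until every constraint \eqref{eq:load} is tight.
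\item \textbf{Step 2 (Scan and Leave):} Let time run over $[0,t_*]$. At time $t$ use the solution for $z(t)$, the least grid point that is at least $e^{-t}$. Each pair $(u,L)$ has an independent Poisson clock of rate $a_{u,L}$. When it rings and $u$ is still available, $u$ scans the available vertices of $L$ in order until it is matched. Then $u$ is removed, whether or not it was matched, and so is its partner if it has one.
\end{itemize}

\section{Analysis}\label{sec:analysis}
We first analyze an idealized algorithm, in which an estimate that misses the required accuracy is replaced by $x$ itself. Let $M_1$ and $M_2$ be the matchings found in the two stages.

\begin{lemma}\label{lem:stage1}
We have $\OPT(I)-\E[\OPT(I')]\le1.282\,\E|M_1|$. Moreover, every vertex $u$ of $I'$ satisfies
\begin{equation}\label{eq:spread}
x(E_u\setminus T)\ge\tau_{m_u}(\lambda(T))-4\eta\qquad\text{for all }T\subseteq E_u .
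\end{equation}
\end{lemma}

\begin{proof}
Replacing $\hat x$ by $x$ changes the quantity tested in Step 2 by at most $2\eta$. This gives \eqref{eq:spread}, and shows that every set found in Step 2 is crowded. By Corollary~\ref{cor:safe}, an iteration that gains $P$ edges in expectation lowers $\OPT$ by at most $1.282P$ in expectation. Each iteration removes a candidate edge, so there are at most $n^2$ of them, and we may sum.\qed
\end{proof}

Take $\eta\le1/2000$. Then \eqref{eq:spread} with $T=\emptyset$ gives $m_u\ge0.24$, and so
\begin{equation}\label{eq:n}
n'\le9\OPT(I').
\end{equation}
We can therefore afford a small additive error per vertex.

\medskip
\textbf{Analysis of Stage 2:} Fix $I'$. We begin with the value of the program. Put $\kappa=1.03$, and for $m,z\in[0,1]$ define
\begin{equation}\label{eq:Gamma}
\Gamma(m,z)=\min_{0\le\theta\le1}\Bigl\{(2-\kappa m)(1-\theta)^2
+2\int_0^1\inf_{\sigma\ge0}\bigl[\kappa s\,\tau_m(\sigma)+\theta(1-e^{-z\sigma})\bigr]\,ds\Bigr\}.
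\end{equation}
This function takes values in $[0,2]$ and is nondecreasing in $z$.

\begin{lemma}\label{lem:dual}
$W(z)\ge\frac12\sum_u\Gamma(m_u,z)-(3\eta+\delta)n'$.
\end{lemma}

\begin{proof}
By duality, $W(z)=\sum_u y_u$ for some $y\ge0$ satisfying
\[
y_u\ge\sum_{v\in L}\pi_{u,L,v}(z)(1-y_v)\qquad\text{for all }(u,L).
\]
For $s<1$ let $T_{u,s}=\{uv\in E_u:y_v\le s\}$. Listing the neighbors with $y_v<1$ in increasing order of $y_v$, we get
\[
y_u\ge g_u:=\int_0^1\Bigl(1-\prod_{e\in T_{u,s}}(1-zp_e)\Bigr)ds
\ge\int_0^1\bigl(1-e^{-z\lambda(T_{u,s})}\bigr)ds-\delta .
\]
The last step uses $p_e\ge(1-\delta)\lambda_e$ and the concavity of $1-e^{-t}$.

Replace each $y_u$ by $\min\{y_u,1\}$. This does not increase $\sum_u y_u$, does not change the sets $T_{u,s}$, and preserves $y_u\ge g_u$. Hence $y_u\ge y_u^2+(1-y_u)g_u$. Since $\sum_u\sum_v x_{uv}y_v^2=\sum_v m_vy_v^2$, we obtain
\[
2W(z)\ge\sum_u\Bigl((2-\kappa m_u)y_u^2+\kappa\sum_v x_{uv}y_v^2+2(1-y_u)g_u\Bigr).
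\]
By \eqref{eq:spread},
\[
\sum_v x_{uv}y_v^2=2\int_0^1 s\,x(E_u\setminus T_{u,s})\,ds
\ge2\int_0^1 s\,\tau_{m_u}(\lambda(T_{u,s}))\,ds-4\eta .
\]
Taking $\theta=1-y_u$ and $\sigma=\lambda(T_{u,s})$ in \eqref{eq:Gamma}, the term of $u$ is at least $\Gamma(m_u,z)-4\kappa\eta-2\delta$.\qed
\end{proof}

The next lemma involves no graphs. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:num}
For every $m\in[0,1]$ we have $\int_0^1\Gamma(m,z)\,dz\ge0.783\,m$.
\end{lemma}

It remains to show that the process follows the program. Assume $\delta\le1/2$. Below, $C$ denotes a constant that depends only on $\eta$ and may change from line to line.

\begin{lemma}\label{lem:process}
$\E|M_2|\ge\int_0^{t_*}e^{-t}\,W(z(t))\,dt-\eta n'-C(\delta+h)n'$.
\end{lemma}

\begin{proof}
Cutting a list lowers its probability of success by at most $e^{-\eta(\Lambda-1)}=\eta$. Since $\sum_L a_{u,L}\le1$, the objective drops by at most $\eta n'$. After the cut, $\pi_{u,L,v}\ge\eta e^{-2\Lambda}p_{uv}$, so \eqref{eq:load} gives
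\begin{equation}\label{eq:col}
\sum_{u,\,L\ni v}a_{u,L}\,p_{uv}\le C\qquad\text{for every }v .
\end{equation}

No pair is scanned twice. We may therefore attach to each ring of $(u,L)$ its own independent set $N\subseteq L$ of present neighbors, containing each $v\in L$ independently with probability $p_{uv}$. Call $\{u\}\cup N$ the \emph{members} of the ring. By \eqref{eq:col}, rings with one given member occur at rate at most $C$, and rings with two given members at rate at most $C\delta$. Given one member, a ring has at most $\Lambda+1$ others in expectation.

We claim that for any $t\le t_*$ and any vertex set $A$, the joint law of the availabilities of the vertices of $A$ at time $t$ is within total variation distance $C|A|^2\delta$ of the product of its marginals.

To see this, for $v\in A$ start with $K_v=\{v\}$ and run time backwards from $t$. Whenever a ring has a member in $K_v$, add all its members to $K_v$. The rings met in this way determine whether $v$ is available at time $t$. The expected size of $K_v$ grows at rate at most $C\,\E|K_v|$, so it stays below a constant.

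Compare this with the experiment in which each $K_v$ uses its own independent copy of the clocks. While the sets $K_v$ are disjoint, rings that meet exactly one of them act at the same rates in both experiments. Rings that meet two or more have total rate at most $C\delta\sum_{v\ne v'}|K_v||K_{v'}|$ in each. Until such a ring occurs, the two experiments can be kept identical and the sets stay disjoint. In the second experiment the sets are independent, so this rate has expectation at most $C|A|^2\delta$. Integrating over time proves the claim.

Let $\phi_v(t)$ be the probability that $v$ is available at time $t$. Apply the claim to $A=\{u\}\cup N$ and average over $N$, noting that $\E[(|N|+1)^2\mid v\in N]\le C$. It follows that a ring of $(u,L)$ at time $t$ matches $u$ to $v$ with probability within $C\delta p_{uv}$ of
\[
f_{u,L,v}(\phi)=\phi_u\phi_v\,p_{uv}\prod_{w\text{ before }v\text{ in }L}(1-\phi_wp_{uw}).
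\]
By \eqref{eq:col}, for almost every $t$ the derivative $\phi_v'$ is within $C\delta$ of
\[
F_v(\phi)=-\phi_v\sum_L a_{v,L}-\sum_{u,\,L\ni v}a_{u,L}f_{u,L,v}(\phi).
\]

In the maximum norm on $[0,1]^{n'}$, the function $f_{u,L,v}$ has Lipschitz constant at most $(\Lambda+2)p_{uv}$. Hence $F_v$ has Lipschitz constant at most $C$. If all coordinates equal $z(t)$, then $F_v=-z(t)$, because \eqref{eq:load} is tight. As $|z(t)-e^{-t}|\le h$, Gr\"onwall's inequality gives
\[
\max_v|\phi_v(t)-e^{-t}|\le C(\delta+h)\qquad(0\le t\le t_*).
\]
So edges are matched at an expected rate within $C(\delta+h)n'$ of $e^{-t}$ times the objective value of the solution in use. Integrate over $t$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
Combine Lemmas~\ref{lem:dual}, \ref{lem:num} and~\ref{lem:process}, substituting $z=e^{-t}$. Since $\Gamma$ is nondecreasing in $z$ and at most $2$,
\begin{align*}
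\E[\,|M_2|\mid I']&\ge\frac12\sum_u\int_\eta^1\Gamma(m_u,z)\,dz-\bigl(4\eta+C(\delta+h)\bigr)n'\\
&\ge0.783\OPT(I')-\bigl(5\eta+C(\delta+h)\bigr)n' .
\end{align*}
Take $\eta=10^{-5}$, and then $h$ and $\delta$ so small that $C(\delta+h)\le\eta$. By \eqref{eq:n}, the right side is at least $0.782\OPT(I')\ge\OPT(I')/1.282$. With Lemma~\ref{lem:stage1}, the idealized algorithm matches at least $\OPT(I)/1.282\ge0.78003\OPT(I)$ edges in expectation.

Let each estimate fail with probability at most $10^{-5}/n^2$. The samples use fresh randomness. So for every realization of $G$, the actual and idealized algorithms differ with probability at most $10^{-5}$. This costs at most $10^{-5}\OPT(I)$, and the ratio $0.78$ follows. The running time is checked next.\qed
\end{proof}

\subsection{Running Time Analysis}
Estimating $x$ at a vertex amounts to learning a distribution on at most $n$ outcomes to within $\ell_1$ distance $\eta$. So $O(n)$ samples per iteration give the required confidence at all vertices. The function $\tau_m$ is a maximum of a constant number of affine functions. For a piece of slope $-r$, the best set in Step 2 of Stage 1 is $\{e\in E_u:\hat x_e>r\lambda_e\}$, so only a constant number of sets per vertex need to be tried.

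Stage 2 solves a constant number of linear programs. Their duals have $n'$ variables, and a most violated constraint at $u$ is given by the sorted list in the proof of Lemma~\ref{lem:dual}. The ellipsoid method~\cite{GLS} therefore finds optimal primal solutions with polynomially many lists in polynomial time. Only the first ring of each vertex needs to be generated.

\subsection{The Upper Bound}
Consider the complete graph $K_n$ with all probabilities equal to $p\in(0,1)$, and put $q=1-p$. The state of an algorithm is the graph $H$ of candidate edges on all the unmatched vertices. For $S\subseteq V(H)$, let $N_H(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $c_H(S)$ be the number of components of $H[S]$. Define
\[
w_H(S)=p^{|S|}q^{|N_H(S)|-c_H(S)},\qquad\Psi(H)=\sum_{S\subseteq V(H)}w_H(S).
\]
When $1/q$ is a prime power, $\Psi(H)$ is the expected number of vectors in the kernel of a random alternating matrix supported on $H$ over the field of that order. We use this only as motivation. A related link between ranks and placements of rooks is due to Haglund~\cite{Hag}.

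\begin{lemma}\label{lem:psi}
For every edge $e=uv$ of $H$ we have $\Psi(H)\le p\,\Psi(H-u-v)+q\,\Psi(H-e)$.
\end{lemma}

\begin{proof}
Adding a vertex to $S$ lowers $|N_H(S)|-c_H(S)$ by at most one. Indeed, a vertex of $N_H(S)$ creates no new component, while any other vertex creates one and removes nothing from $N_H(S)$. So adding a vertex multiplies $w_H$ by at most $p/q$.

Fix $S\subseteq V(H)\setminus\{u,v\}$, and let $a$ and $b$ be the indicators of $u\in N_H(S)$ and $v\in N_H(S)$. Consider the four sets $S'$ with $S'\setminus\{u,v\}=S$. Deleting $e$ multiplies $w_H(S')$ by either $1/q$ or $1$. Accordingly, $w_H(S')-q\,w_{H-e}(S')$ is either $0$ or $p\,w_H(S')$. The second alternative can occur only for $S$ itself, for $S\cup\{u\}$ if $b=1$, for $S\cup\{v\}$ if $a=1$, and for $S\cup\{u,v\}$ if $a=b=1$. Therefore
\[
\sum_{S'}\bigl(w_H(S')-q\,w_{H-e}(S')\bigr)\le p\,w_H(S)\Bigl(1+\frac pq\Bigr)^{a+b}=p\,w_{H-u-v}(S),
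\]
since $1+p/q=1/q$. Now sum over $S$.\qed
\end{proof}

\begin{lemma}\label{lem:online}
Fix $c>0$. On $G(n,c/n)$, the expected fraction of vertices matched by any algorithm is at most $1-\ln(2-e^{-c})/c+o(1)$.
\end{lemma}

\begin{proof}
Let $V(H)$ be the largest expected number of edges that can be matched from state $H$. It suffices to consider a deterministic algorithm that attains $V$ from every state. Let $M$ be its matching and $U=n-2|M|$.

By Lemma~\ref{lem:psi}, $\Psi$ of the current state is a submartingale. Also $\Psi(H)\le\sum_S(p/q)^{|S|}=q^{-h_0}$, where $h_0$ is the number of vertices of $H$. Hence
\begin{equation}\label{eq:moment}
\E[q^{-U}]\ge\Psi(K_n)=1+\frac{1-q^n}{q}=2-e^{-c}+o(1).
\end{equation}

Next we show that $U$ is concentrated. We have
\[
V(H-u-v)\le V(H)\le V(H-u-v)+2 .
\]
For the second inequality, run the optimal algorithm for $H$ on $H-u-v$, simulating the edges at $u$ and $v$ with private coins. The number of edges matched so far, plus $V$ of the current state, is a martingale. A successful scan changes it by some $\xi\in[-1,1]$, so a failed scan changes it by $-p\xi/q$. Each scan thus contributes variance at most $p/q$. The expected number of scans is $\E|M|/p\le n/(2p)$, so $|M|$ has variance at most $n/(2q)$.

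Finally, $q^{-U}=e^{cU/n}+o(1)$ uniformly in $0\le U\le n$. So the left side of \eqref{eq:moment} is $e^{c\E[U]/n}+o(1)$, and the lemma follows.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
We use the theorem of Karp and Sipser~\cite{KS}, see also~\cite{AFP}. Let $\gamma_1$ be the smallest root of $\gamma=c\exp(-ce^{-\gamma})$, and let $\gamma_2=ce^{-\gamma_1}$. Then the fraction of vertices covered by a maximum matching of $G(n,c/n)$ tends in probability to
\[
2-(\gamma_1+\gamma_2+\gamma_1\gamma_2)/c .
\]

Take $\gamma_1=(\ln8)/7$, $\gamma_2=8\gamma_1$ and $c=\gamma_1e^{\gamma_2}=3.1985\ldots$. The map $\gamma\mapsto ce^{-\gamma}$ exchanges $\gamma_1$ and $\gamma_2$ and has a fixed point between them. This gives three roots. There are no others, since the derivative of $\ln\gamma+ce^{-\gamma}$ has at most two zeros. So $\gamma_1$ is the smallest root.

For this $c$ the Karp--Sipser limit exceeds $0.9434$, while the limit in Lemma~\ref{lem:online} is below $0.7898$. The ratio is below $0.8372$ for all large $n$, and $c/n\to0$.\qed
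\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:num}}\label{app}
Concavity in $m$ and in $z$ reduces the lemma to a finite table.

\textbf{Reduction to seven values of $m$.} Let $\ell(\sigma)=\max\{0,2.42-\sigma\}/10$ and $Y=X+\ell$. The function $Y$ is strictly increasing on $[0,5]$ and affine between consecutive points $\sigma_j$. The values $Y_j=Y(\sigma_j)$ are
\[
0.242,\quad0.453,\quad0.714,\quad0.870,\quad0.912,\quad0.964,\quad1 .
\]
For $m\in[Y_j,Y_{j+1}]$, let $\sigma(m)\in[\sigma_j,\sigma_{j+1}]$ solve $Y(\sigma)=m$. It is an affine function of $m$. We have $\tau_m=m-X$ up to $\sigma(m)$, and $\tau_m=\ell$ afterwards.

The square bracket in \eqref{eq:Gamma} is concave in $\sigma$ wherever $\tau_m$ is affine, and is nondecreasing once $\tau_m$ vanishes. So its infimum is attained at one of $\sigma_0,\dots,\sigma_6,\sigma(m)$. At each of these points the bracket is a concave function of $m\in[Y_j,Y_{j+1}]$. Minima and integrals preserve concavity, so $\Gamma(\cdot,z)$ is concave on this interval. It is also concave on $[0,Y_0]$, where $\tau_m=\ell$. Since $\Gamma\ge0$, it suffices to prove the lemma for $m=Y_0,\dots,Y_6$.

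\textbf{A bound at $m=Y_j$.} Let $0=t_0<\dots<t_r$ be the points $\sigma_0,\dots,\sigma_j$, followed by $\sigma_4$ if $j<4$. Then $\tau_m$ is affine between these points and vanishes from $t_r$ on. Put $c_j=1$ for $j\le2$ and $c_j=3/2$ for $j\ge3$, and define
\[
\xi_i=\tau_m(t_{i-1})-\tau_m(t_i),\qquad
\rho_i=\min\{e^{-zt_{i-1}}-e^{-zt_i},\ c_j\xi_i\}.
\]
At each of $t_0,\dots,t_r$, and hence at every $\sigma$, the bracket in \eqref{eq:Gamma} is at least $\sum_i\min\{\kappa s\xi_i,\theta\rho_i\}$. For $A>0$ and $B\ge0$ we have $2\int_0^1\min\{sA,B\}\,ds\ge2B-B^2/A$. With
\[
\omega=2-\kappa m,\qquad S_1=\sum_i\rho_i,\qquad S_2=\sum_i\frac{\rho_i^2}{\kappa\xi_i},
\]
we conclude that
\begin{equation}\label{eq:quad}
\Gamma(m,z)\ge\min_{0\le\theta\le1}\bigl\{\omega(1-\theta)^2+2\theta S_1-\theta^2S_2\bigr\}.
\end{equation}
If $S_2<\omega$, the right side is at least $\omega-(\omega-S_1)^2/(\omega-S_2)$. Otherwise it equals $\min\{\omega,2S_1-S_2\}$.

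For example, take $m=0.912$ and $z=0.3$. Then $\xi=(0.245,0.336,0.238,0.093)$, $\omega=1.06064$, $S_1\approx0.51616$ and $S_2\approx0.30059$, which gives $\Gamma\ge0.670$. The table lists the lower bounds obtained from \eqref{eq:quad} in this way.
\[
\begin{array}{c|cccccccc|c}
m\ \backslash\ z&0.1&0.2&0.3&0.4&0.5&0.6&0.8&1&\ \text{integral}\\ \hline
0.242\ &\ .243\ &\ .248\ &\ .248\ &\ .248\ &\ .248\ &\ .248\ &\ .248\ &\ .248\ &.2351\\
0.453\ &.269&.326&.367&.400&.426&.445&.465&.465&.3850\\
0.714\ &.310&.445&.539&.608&.660&.697&.732&.733&.5804\\
0.870\ &.338&.523&.643&.727&.788&.832&.877&.874&.6895\\
0.912\ &.348&.544&.670&.756&.817&.860&.907&.904&.7143\\
0.964\ &.395&.594&.719&.804&.863&.905&.949&.953&.7583\\
1\ &.429&.629&.752&.836&.893&.932&.969&.970&.7845
\end{array}
\]

\textbf{Integration.} By \eqref{eq:Gamma}, $\Gamma(m,\cdot)$ is concave, and $\Gamma(m,0)\ge0$. The trapezoid rule therefore gives a lower bound on its integral. The weights of the eight columns are $0.1$ (five times), $0.15$, $0.2$ and $0.1$, and the resulting bounds are in the last column. Each of them is at least $0.783\,m$.\qed

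\end{document}
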